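\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{sign}[theorem]{Notation}
\newtheorem{ex}[theorem]{Example}
\newtheorem{problem}{Problem}
\newtheorem*{remark}{Remark}
\newtheorem*{theorem-non}{Theorem}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cU}{\mathcal U}
\DeclareMathOperator{\Conv}{Conv}
\DeclareMathOperator{\Hess}{Hess}

\begin{document}

\begin{center}
{\Large\sc The Abhyankar--Sathaye problem\\[1ex]
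for Newton non-degenerate varieties}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The Abhyankar--Sathaye problem asks whether a closed subvariety of $\CC^n$ isomorphic to an affine space can be mapped onto a linear subspace by a polynomial automorphism. We give a positive answer for convenient complete intersections which are Newton non-degenerate at infinity, in every dimension and codimension. If such a variety is smooth and its middle Betti number vanishes, then its equations are components of a tame automorphism. We describe the Newton polytopes for which this happens, extending Selyanin's classification for hypersurfaces. In dimension $3$ we remove the convenience assumption for surfaces: every Newton non-degenerate plane in $\CC^3$ is rectifiable.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

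A closed subvariety $X\subset\CC^n$ is called \emph{rectifiable} if some polynomial automorphism of $\CC^n$ maps it onto a linear subspace. A polynomial is called a \emph{variable} if it is a component of a polynomial automorphism. An automorphism is called \emph{tame} if it is a composition of affine automorphisms and of maps which add to one coordinate a polynomial in the others. The following theorem describes all embedded lines in the plane.

\begin{theorem-non}[Abhyankar--Moh \cite{AM75}, Suzuki \cite{Suz74}]
If $f\in\CC[x,y]$ is irreducible and the curve $\{f=0\}$ is isomorphic to $\CC$, then $f$ is a variable.
\end{theorem-non}

Its extension to higher dimensions is one of the central problems on affine spaces (see \cite{Kr96} for a survey).

\begin{problem}[Abhyankar--Sathaye problem]\label{AS_problem}
Is every closed subvariety $X\subset\CC^n$ isomorphic to $\CC^m$ rectifiable?
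\end{problem}

The answer is positive if $n\ge 2m+2$, see \cite{Kal91} and \cite{Sri91}. For planes in $\CC^3$ it is positive if the equation is linear in one coordinate (\cite{Sat76}, \cite{Rus76}), if it has the form $a(x,y)z^k+b(x,y)$ (\cite{Wr78}), or if its general fibre is also a plane (\cite{Kal02}). Some hypersurfaces in $\CC^4$ which are linear in one coordinate are treated in \cite{KVZ04}. As far as we know, the problem is open both for lines and for planes in $\CC^3$.

In this paper we study Problem \ref{AS_problem} for equations which are non-degenerate with respect to their Newton polytopes, in the sense of \cite{Kou76} and \cite{Kho77}. We do not bound the degrees and do not assume linearity in any coordinate. A polynomial is called \emph{convenient} if for every $j$ it contains a monomial $x_j^k$ with $k>0$. Starting from dimension $4$, the non-degenerate polynomials which are not convenient include well-known difficult examples.

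\begin{ex}\label{KR_example}
The polynomials
$$x+x^2y+z^2+t^3 \qquad\text{and}\qquad y+x^2z+xy^2t+xyz^2$$
have affinely independent exponents, so they are non-degenerate. The first one defines the Koras--Russell threefold, which is smooth and contractible but is not isomorphic to $\CC^3$ (see \cite{ML96}). The second one is the V\'en\'ereau polynomial. Its zero set is isomorphic to $\CC^3$, and it is a standard test case for Problem \ref{AS_problem} (see \cite{KZ04}).
\end{ex}

We prove the following results (see \S\ref{main_section} for the precise statements).
\begin{itemize}
\item Theorem \ref{arbitrary_theorem}: a positive solution of Problem \ref{AS_problem} for convenient complete intersections non-degenerate at infinity, in arbitrary dimension and codimension, with a criterion in terms of the Newton polytopes.
\item Theorem \ref{dim3_theorem}: a positive solution of Problem \ref{AS_problem} for all non-degenerate surfaces in $\CC^3$.
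\end{itemize}
These results do not solve Problem \ref{AS_problem} in full. We make no claim about degenerate equations, nor about non-convenient equations other than those of surfaces in $\CC^3$.

\subsection{The Abhyankar--Sathaye problem in arbitrary dimension}

Consider convenient polynomials $f_1,\dots,f_r$ on $\CC^n$, where $r<n$. Denote by $P$ the convex hull of the origin and of all their exponents. Call a set $J\subset\{1,\dots,n\}$ \emph{linear} if $\sum_{j\in J}a_j\le 1$ for all $a\in P$, and denote by $Q_J$ the face of $P$ on which this sum equals $1$.

\medskip
\textbf{Theorem \ref{arbitrary_theorem}} (short form). Suppose that $f=(f_1,\dots,f_r)$ is non-degenerate at infinity and defines a smooth complete intersection $X$. Then $H_{n-r}(X;\QQ)=0$ if and only if
$$\dim Q_J<2|J|-r$$
for some linear set $J$. In this case $f_1,\dots,f_r$ are components of a tame automorphism.
\medskip

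The closest earlier work is \cite{Sel25}. There Selyanin classifies the convenient polytopes whose generic hypersurface has no middle homology, using the description of dual defective sets by Furukawa and Ito \cite{FI21}. For $r=1$ the combinatorial criterion above is his classification. The criterion for $r>1$ and the rectifiability statement are, to our knowledge, new. Our proof does not depend on \cite{Sel25} or \cite{FI21}.

\subsection{The Abhyankar--Sathaye problem in dimension 3}

For a non-degenerate plane $X\subset\CC^3$ we distinguish three positions with respect to the coordinate axes.
\begin{enumerate}
\item The plane does not pass through the origin. Then the general fibre of its equation is a plane as well.
\item The plane passes through the origin and contains no axis. Then its equation is convenient.
\item The plane contains an axis. Then one of the three coordinates restricts to a variable on $X\cong\CC^2$.
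\end{enumerate}
In each case the equation turns out to be a variable.

\section{Preliminaries}

\subsection{Newton polytopes and non-degeneracy}

Denote by $T=(\CC^*)^n$ the torus and by $e_1,\dots,e_n$ the standard basis of $\ZZ^n$. For a finite set $A\subset\ZZ^n_{\ge0}$ denote by $\CC^A$ the span of the monomials $x^a$, $a\in A$. For a polynomial $f$ denote by $N(f)$ the convex hull of its exponents, and put
$$P(f)=\Conv(N(f)\cup\{0\}).$$
For a polytope $P$ and a covector $w\in\RR^n$ denote by $P^w$ the face on which $w$ attains its minimum.

For a tuple of polynomials $g=(g_1,\dots,g_r)$ put $X_g=g^{-1}(0)\subset\CC^n$. We say that $X_g$ is \emph{smooth} if $dg$ has rank $r$ at each of its points.

\begin{definition}
Consider lattice polytopes $P_1,\dots,P_r$ and polynomials $g_i$ with $N(g_i)\subset P_i$. Denote by $g_i^w$ the sum of the terms of $g_i$ with exponents in $P_i^w$. The tuple $g$ is \emph{non-degenerate along $w$} with respect to $P_1,\dots,P_r$ if the differentials $dg_1^w,\dots,dg_r^w$ are linearly independent at every common zero of $g_1^w,\dots,g_r^w$ in $T$.
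\end{definition}

\begin{definition}\label{nondeg_def}
A polynomial $f$ is \emph{non-degenerate} if it is non-degenerate along every $w\in\RR^n$ with respect to $N(f)$. A tuple of convenient polynomials $(f_1,\dots,f_r)$ is \emph{non-degenerate at infinity} if it is non-degenerate along every $w\notin\RR^n_{\ge0}$ with respect to $P(f_1),\dots,P(f_r)$.
\end{definition}

Both conditions hold for generic coefficients.

\begin{claim}\label{constant_claim}
If $f$ is convenient and $w\notin\RR^n_{\ge0}$, then $P(f)^w=N(f)^w$, and this face does not contain the origin. In particular, a convenient non-degenerate polynomial is non-degenerate at infinity.
\end{claim}

\begin{proof}
If $w_j<0$, then $w$ is negative on the exponent of a monomial $x_j^k$ of $f$.
\end{proof}

\subsection{Toric compactification}

\begin{sign}\label{U_sign}
Fix lattice polytopes $P_1,\dots,P_r\subset\RR^n_{\ge0}$ containing the origin. Put $A_i=P_i\cap\ZZ^n$ and $\cA=\bigoplus_i\CC^{A_i}$. Denote by $\cU\subset\cA$ the set of tuples which are non-degenerate along every $w\notin\RR^n_{\ge0}$ with respect to $P_1,\dots,P_r$. Denote by $\cU^0$ the set of $g\in\cU$ for which $X_g$ is smooth.
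\end{sign}

We recall the construction from \cite{Kho77}. The orthant $\RR^n_{\ge0}$ lies in the normal cone of the vertex $0$ of each $P_i$. Take the common refinement of the normal fans of the $P_i$ with the standard fan of $\mathbb P^n$, and subdivide it to a unimodular fan without changing its unimodular cones. The orthant is a cone of the resulting fan. Hence the corresponding smooth complete toric variety $Y$ contains $\CC^n$, and $D=Y\setminus\CC^n$ is a normal crossing divisor. The orbits in $D$ correspond to the cones whose relative interiors lie outside $\RR^n_{\ge0}$.

A tuple $g\in\cA$ extends to a section $s_g$ of the direct sum of the line bundles defined by the $P_i$. Non-degeneracy along $w$ means that the restriction of $s_g$ to the orbit corresponding to $w$ is transversal to the zero section. Thus $g\in\cU$ if and only if this transversality holds on every orbit in $D$.

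\begin{claim}\label{family_claim}
The sets $\cU$ and $\cU^0$ are Zariski open in $\cA$. For $g\in\cU$ there are only finitely many points of $X_g$ at which $dg$ has rank less than $r$. The varieties $X_g$, $g\in\cU^0$, form a locally trivial $C^\infty$ fibration over $\cU^0$; in particular, they are all diffeomorphic.
\end{claim}

\begin{proof}
At a zero $p$ of $s_g$, transversality on the orbit of $p$ means that the derivatives of $s_g$ along the vector fields $x_j\partial/\partial x_j$ span the fibre of the bundle. These fields are regular on $Y$, so the failure of transversality is a closed condition on $(g,p)\in\cA\times D$. Since $D$ is complete, $\cU$ is open.

The set of pairs $(g,p)\in\cU\times Y$ such that $s_g(p)=0$ and $ds_g(p)$ is not surjective is closed and does not meet $\cU\times D$. Hence $\cU^0$ is open. The fibres of this set over $\cU$ are complete subvarieties of $\CC^n$, so they are finite.

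Over $\cU^0$ the zero loci of $s_g$ form a smooth proper family transversal to all strata of $D$. The last statement is Ehresmann's theorem for this family together with its normal crossing divisor.
\end{proof}

\subsection{Results used in the proofs}

The following three facts are topological.

\begin{claim}[see \cite{Loo84}]\label{milnor_claim}
The Milnor fibre of an $m$-dimensional isolated complete intersection singularity is homotopy equivalent to a bouquet of $\mu$ spheres of dimension $m$, and $\mu>0$ unless the germ is smooth.
\end{claim}

\begin{claim}[see \cite{Dim04}]\label{affine_claim}
If $X$ is an affine variety of dimension $m$, possibly singular, then $H^i(X;\QQ)=0$ for $i>m$.
\end{claim}

\begin{claim}[\cite{DK86}]\label{lefschetz_claim}
If $f$ is non-degenerate and $\dim N(f)=n$, then the restriction map $H^i(T;\CC)\to H^i(X_f\cap T;\CC)$ is an isomorphism for $i<n-1$.
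\end{claim}

The next two facts are algebraic.

\begin{claim}[Rado \cite{Rad42}]\label{rado_claim}
Consider subspaces $W_j$, $j\in K$, of a vector space, where $K$ is finite. The maximal dimension of the span of vectors $v_j\in W_j$, $j\in K$, equals
$$\min_{J\subset K}\Big(\dim\sum_{j\in J}W_j+|K\setminus J|\Big).$$
\end{claim}

\begin{claim}[Quillen, Suslin; see \cite{Lam06}]\label{suslin_claim}
Let $R$ be a polynomial ring over $\CC$ in finitely many variables. Every finitely generated projective $R$-module is free. For $k\ge3$ the group $SL_k(R)$ is generated by elementary matrices.
\end{claim}

The remaining facts are needed only in dimension $3$.

\begin{claim}[Ramanujam \cite{Ram71}]\label{ramanujam_claim}
A smooth complex affine surface homeomorphic to $\RR^4$ is isomorphic to $\CC^2$.
\end{claim}

\begin{claim}[Kaliman \cite{Kal02}]\label{kaliman_claim}
If all but finitely many fibres of a polynomial on $\CC^3$ are isomorphic to $\CC^2$, then this polynomial is a variable.
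\end{claim}

\begin{claim}[Russell--Sathaye \cite{RS79}, see also \cite{Bh88}]\label{RS_claim}
Put $R=\CC[z]$. If $R[x,y]/(f)$ is isomorphic as an $R$-algebra to a polynomial ring in one variable over $R$, then $R[x,y]=R[f,g]$ for some $g$.
\end{claim}

\begin{claim}[Gutwirth \cite{Gut62}]\label{gutwirth_claim}
Every algebraic action of $\CC^*$ on $\CC^2$ is diagonal in suitable polynomial coordinates.
\end{claim}

\section{Main results}\label{main_section}

This section contains the statements; the proofs are given in \S\S\ref{hessian_section}--\ref{dim3_section}.

\begin{definition}\label{excess_def}
Consider a lattice polytope $P\subset\RR^n_{\ge0}$ containing $0,e_1,\dots,e_n$. A set $J\subset\{1,\dots,n\}$ is \emph{linear} if $\sum_{j\in J}a_j\le1$ for all $a\in P$. For a linear set $J$ put
$$Q_J=\Big\{a\in P:\ \sum_{j\in J}a_j=1\Big\}.$$
The \emph{linear excess} of $P$ is
$$\delta(P)=\max_{J\text{ is linear}}\big(2|J|-1-\dim Q_J\big).$$
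The empty set is linear and contributes $0$, since $\dim\varnothing=-1$.
\end{definition}

\begin{theorem}[Rectifiability criterion]\label{arbitrary_theorem}
Suppose that $1\le r<n$ and that $f=(f_1,\dots,f_r)$ is a tuple of convenient polynomials on $\CC^n$ which is non-degenerate at infinity. Put $P=\Conv(P(f_1)\cup\dots\cup P(f_r))$. The following conditions are equivalent.
\begin{enumerate}
\item (Topological condition) The variety $X_f$ is smooth and $H_{n-r}(X_f;\QQ)=0$.
\item (Differential condition) The map $f:\CC^n\to\CC^r$ has no critical points.
\item (Polytope condition) $\delta(P)\ge r$.
\item (Algebraic condition) The polynomials $f_1,\dots,f_r$ are the first $r$ components of a tame automorphism of $\CC^n$.
\end{enumerate}
\end{theorem}

\begin{cor}\label{exotic_cor}
Under the assumptions of Theorem \ref{arbitrary_theorem}, if $X_f$ is smooth and contractible, then it is isomorphic to $\CC^{n-r}$ and rectifiable, and so is every fibre of $f$.
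\end{cor}

\begin{remark}
Neither assumption on $f$ can be omitted from Corollary \ref{exotic_cor}. The Koras--Russell polynomial from Example \ref{KR_example} is non-degenerate but not convenient. After a generic linear change of coordinates it is convenient, and its zero set is still not an affine space.
\end{remark}

\begin{ex}
Consider two convenient polynomials on $\CC^5$ of the form
$$f_i=g_i(z_1,z_2)+y_1G_{i1}(z_1,z_2)+y_2G_{i2}(z_1,z_2)+y_3G_{i3}(z_1,z_2),\qquad i=1,2.$$
Assume that the pair is non-degenerate at infinity, that $X_f$ is smooth, and that $g_1$ contains $z_1^2$ and $z_2^2$. If all $G_{ij}$ are polynomials in the monomial $z_1z_2$, then $\delta(P)\ge2$, and $X_f$ is a rectifiable copy of $\CC^3$. If all $G_{ij}$ contain both $z_1$ and $z_2$ as monomials, then $\delta(P)=1$, and $H_3(X_f;\QQ)\ne0$.
\end{ex}

\begin{theorem}[Planes in dimension $3$]\label{dim3_theorem}
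Suppose that $f\in\CC[x,y,z]$ is irreducible and non-degenerate, and that $X_f$ is isomorphic to $\CC^2$. Then $f$ is a variable.
\end{theorem}

The polytope condition comes from the following lemma.

\begin{lemma}[Hessian lemma]\label{hessian_lemma}
Consider a finite set $A\subset\ZZ^n_{\ge0}$ containing $0,e_1,\dots,e_n$. The maximal rank of the Hessian matrix $\Hess F(x)$ over all $F\in\CC^A$ and $x\in\CC^n$ equals $n-\delta(\Conv A)$.
\end{lemma}

\begin{remark}
The corank in Lemma \ref{hessian_lemma} is the dual defect of the projective toric variety of $A$, so the lemma is closely related to the main theorem of \cite{FI21}. We give a direct proof. It uses the classical fact that the fibres of a gradient map of constant rank are flat (see \cite{HN59}).
\end{remark}

\section{Plan of the proofs}

In \S\ref{hessian_section} we prove the Hessian lemma. In \S\ref{arbitrary_section} we show that the topological condition forces \emph{all} non-degenerate tuples with the given polytopes to be submersions. The Hessian lemma then gives the polytope condition, from which we construct the automorphism. In \S\ref{dim3_section} we prove Theorem \ref{dim3_theorem}, using Theorem \ref{arbitrary_theorem} in one of the three cases.

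\section{Proof of the Hessian lemma \ref{hessian_lemma}}\label{hessian_section}

\subsection{Linear sets}

Put $P=\Conv A$. For an element $j$ of a linear set $J$ put
$$W_j=\operatorname{span}_\CC\{a-e_j:\ a\in A,\ a_j=1\},\qquad W_J=\sum_{j\in J}W_j .$$
All vectors of $W_J$ have zero coordinates in $J$. The face $Q_J$ contains the points $e_j$, $j\in J$. So, for $J\ne\varnothing$, its complexified direction space is the direct sum of $W_J$ and the span of the differences $e_j-e_{j'}$, $j,j'\in J$. Therefore $\dim Q_J=|J|-1+\dim W_J$ and
\begin{equation}\label{excess_eq}
\delta(P)=\max_{J\text{ is linear}}\big(|J|-\dim W_J\big).
\end{equation}

For a polynomial $h$ denote by $\theta h=(x_1\partial_1h,\dots,x_n\partial_nh)$ its logarithmic gradient. If $F=\sum c_ax^a\in\CC^A$ and $j$ belongs to a linear set, then
\begin{equation}\label{theta_eq}
\theta(\partial_jF)(x)=\sum_{a\in A,\ a_j=1}c_a\,x^{a-e_j}\,(a-e_j)\ \in\ W_j .
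\end{equation}
For $x\in T$, a vector $\xi$ supported on a linear set $J$ lies in the kernel of $\Hess F(x)$ if and only if
\begin{equation}\label{kernel_eq}
\sum_{j\in J}\xi_j\,\theta(\partial_jF)(x)=0 .
\end{equation}
Hence this kernel has dimension at least $|J|-\dim W_J$. Since $T$ is dense in $\CC^n$, the rank of the Hessian never exceeds $n-\delta(P)$.

\subsection{The kernel of a generic Hessian}

Fix a linear set $K$ and a point $x\in T$. For different $j\in K$ the sums (\ref{theta_eq}) involve disjoint sets of coefficients. So, as $F$ varies, the tuple $(\theta(\partial_jF)(x))_{j\in K}$ runs through the whole product $\prod_{j\in K}W_j$. Choose $(F,x)\in\CC^A\times T$ so general that
\begin{itemize}
\item the rank $\rho$ of $\Hess F(x)$ is maximal over all pairs $(F,x)$;
\item for every linear set $K$ the span of the vectors $\theta(\partial_jF)(x)$, $j\in K$, has the dimension given by Claim \ref{rado_claim}.
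\end{itemize}
Denote by $E$ the kernel of $\Hess F(x)$.

\begin{claim}\label{support_claim}
The support of every vector $\xi\in E$ is a linear set.
\end{claim}

\begin{proof}
The gradient map $\nabla F$ has constant rank $\rho$ near $x$. So it maps a suitable neighbourhood of $x$ submersively onto a submanifold $S$ of dimension $\rho$. Let $\Phi$ be the fibre through $x$. For $x'\in\Phi$ the symmetry of the Hessian gives
$$T_{x'}\Phi=\ker\Hess F(x')=\big(\operatorname{im}\Hess F(x')\big)^\perp=\big(T_{\nabla F(x)}S\big)^\perp .$$
The last space does not depend on $x'$. Thus $\Phi$ coincides with $x+E$ near $x$, and for all small $t$ the matrix $H_t=\Hess F(x+t\xi)$ has rank $\rho$ and kills $\xi$.

Fix such a $t$ and an exponent $a\in A$, and denote by $B$ the Hessian of the monomial $x^a$ at $x+t\xi$. Choose a complement $C$ to $\ker H_t$. The symmetric form $H_t$ is non-degenerate on $C$. The determinant of the form $H_t+\varepsilon B$ on $C\oplus\CC\xi$ equals
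$$\varepsilon\,\det(H_t|_C)\,B(\xi,\xi)+O(\varepsilon^2).$$
It vanishes identically, because $H_t+\varepsilon B$ is a Hessian of $F+\varepsilon x^a\in\CC^A$ and so has rank at most $\rho$. Hence $B(\xi,\xi)=0$.

This means that the polynomial $\prod_j(x_j+t\xi_j)^{a_j}$ has degree at most $1$ in $t$. All $x_j$ are non-zero, so its degree equals $\sum_{j:\,\xi_j\ne0}a_j$.
\end{proof}

Let $K$ be the support of a general vector of $E$. It contains the supports of all vectors of $E$, and it is linear by Claim \ref{support_claim}. By (\ref{kernel_eq}), $E$ is the space of linear relations among the vectors $\theta(\partial_jF)(x)$, $j\in K$. By the choice of $(F,x)$,
$$\dim E=|K|-\min_{J\subset K}\big(\dim W_J+|K\setminus J|\big)=\max_{J\subset K}\big(|J|-\dim W_J\big).$$
Subsets of $K$ are linear, so $\dim E\le\delta(P)$ by (\ref{excess_eq}). Lemma \ref{hessian_lemma} is proved.

\section{The Abhyankar--Sathaye problem in arbitrary dimension}\label{arbitrary_section}

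In this section we prove Theorem \ref{arbitrary_theorem}. We use Notation \ref{U_sign} with $P_i=P(f_i)$, so that $f\in\cU$. Put $A=A_1\cup\dots\cup A_r$; then $P=\Conv A$. By convenience each $A_i$ contains $0,e_1,\dots,e_n$. By Claim \ref{constant_claim} the set $\cU$ is invariant under adding constants to the components.

\subsection{Absence of singular fibres}

The next lemma rests on the usual count of vanishing cycles in a family without singularities at infinity (cf.\ \cite{Br88} for one polynomial).

\begin{lemma}[Submersion lemma]\label{submersion_lemma}
Suppose that $X_f$ is smooth and $H_{n-r}(X_f;\QQ)=0$. Then no tuple $g\in\cU$ has a critical point as a map $\CC^n\to\CC^r$.
\end{lemma}

\begin{proof}
Put $m=n-r\ge1$. Suppose that $g\in\cU$ has a critical point. After subtracting constants we may assume that this point lies on $X_g$. By Claim \ref{family_claim} the set $\Sigma$ of critical points lying on $X_g$ is finite. Every component of $X_g$ has dimension at least $m\ge1$, so it contains points outside $\Sigma$. Hence $X_g$ is a complete intersection of dimension $m$ with the non-empty finite singular set $\Sigma$.

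The open set $\cU^0$ contains $f$. So on the line through $g$ and $f$ there is a small disc $\{g_t\}_{t\in\Delta}$ such that $g_0=g$ and $g_t\in\cU^0$ for $t\ne0$. Put
$$\overline Z=\{(p,t)\in Y\times\Delta:\ s_{g_t}(p)=0\},\qquad Z=\overline Z\cap(\CC^n\times\Delta),$$
and denote the inclusion by $\iota:Z\to\overline Z$. The projection $\overline Z\to\Delta$ is proper. By transversality, near each point of $\overline Z\setminus Z$ the pair $(\overline Z,Z)$ is a product over $\Delta$. Therefore the formation of $R\iota_*\QQ$ commutes with the restriction to the fibres, and its vanishing cycles at $t=0$ are supported on $\Sigma$. Their stalk at $p\in\Sigma$ is the reduced cohomology of the Milnor fibre $M_p$ of the germ $(X_g,p)$.

The exact sequence of vanishing cycles (see \cite{Dim04}) gives, for $t\ne0$,
$$H^m(X_{g_t};\QQ)\longrightarrow\bigoplus_{p\in\Sigma}H^m(M_p;\QQ)\longrightarrow H^{m+1}(X_g;\QQ).$$
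The left term vanishes, since $X_{g_t}$ is diffeomorphic to $X_f$ by Claim \ref{family_claim}. The right term vanishes by Claim \ref{affine_claim}. The middle term is non-zero by Claim \ref{milnor_claim}. This is a contradiction.
\end{proof}

\subsection{From submersions to the polytope condition}

\begin{lemma}[Critical point lemma]\label{critical_lemma}
If $\delta(P)<r$, then some tuple in $\cU$ has a critical point.
\end{lemma}

\begin{proof}
By the Hessian lemma \ref{hessian_lemma} there are $F\in\CC^A$ and $p\in\CC^n$ such that the image of $\Hess F(p)$ has codimension at most $r-1$. Write $F=g_1+\dots+g_r$ with $g_i\in\CC^{A_i}$.

Each $A_i$ contains $e_1,\dots,e_n$. So we can add linear forms to the $g_i$, which prescribes the gradients $\nabla g_i(p)$ arbitrarily and does not change the Hessian of the sum. Choose $\nabla g_2(p),\dots,\nabla g_r(p)$ so that together with the image of $\Hess F(p)$ they span $\CC^n$. Then choose $\nabla g_1(p)$ so that $\sum_i\nabla g_i(p)=0$.

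The system of $n$ equations
$$\nabla g_1(x)+\lambda_2\nabla g_2(x)+\dots+\lambda_r\nabla g_r(x)=0$$
in the unknowns $x,\lambda_2,\dots,\lambda_r$ has the solution $(p,1,\dots,1)$, and its Jacobian matrix there has rank $n$. By the implicit function theorem the system remains solvable for all tuples in a Euclidean neighbourhood of $g$ in $\cA$. All these tuples have critical points. The non-empty Zariski open set $\cU$ meets this neighbourhood.
\end{proof}

\subsection{Construction of the automorphism}

Suppose that $\delta(P)\ge r$. By (\ref{excess_eq}) there is a linear set $J$ with
\begin{equation}\label{J_eq}
k:=|J|\ \ge\ r+\dim W_J .
\end{equation}
Denote by $y=(x_j)_{j\in J}$ the coordinates from $J$ and by $z$ the remaining ones. Since $J$ is linear,
$$f(y,z)=G(z)\,y+h(z),$$
where $G$ is an $r\times k$ matrix of polynomials. Denote its columns by $G_j$, $j\in J$. The exponents of all entries of $G$ lie in $W_J$.

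\begin{lemma}[Full rank lemma]\label{rank_lemma}
The matrix $G(z)$ has rank $r$ for every $z\in\CC^{n-k}$.
\end{lemma}

\begin{proof}
Suppose that $\lambda G(z^0)=0$ for a non-zero row $\lambda\in\CC^r$. The $k$ vectors
$$\big(G_j(z^0),\ \theta(\lambda G_j)(z^0)\big),\qquad j\in J,$$
lie in the space $\lambda^\perp\oplus W_J$. By (\ref{J_eq}) its dimension $r-1+\dim W_J$ is less than $k$. So there is a non-zero vector $y^0$ such that
\begin{equation}\label{relation_eq}
\sum_{j\in J}y^0_j\,G_j(z^0)=0,\qquad\sum_{j\in J}y^0_j\,\theta(\lambda G_j)(z^0)=0 .
\end{equation}

Denote by $J'\ne\varnothing$ the support of $y^0$ and by $I$ the support of $z^0$. Define the covector $w$ to be $-1$ on $J'$, zero on $I$, and $+1$ on all other coordinates. Then $w\notin\RR^n_{\ge0}$. Since $J$ is linear and $e_j\in P_i$ for $j\in J'$, the minimum of $w$ on each $P_i$ equals $-1$. Among the monomials of $\CC^{A_i}$ it is attained exactly on the products of one $y_j$, $j\in J'$, with a monomial in the coordinates from $I$. Thus
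$$f^w=\sum_{j\in J'}y_j\,G_j(z_I,0),$$
where $(z_I,0)$ is obtained from $z$ by replacing the coordinates outside $I$ with zeros.

Let $q\in T$ be the point obtained from $(y^0,z^0)$ by replacing all zero coordinates with $1$. The first equality in (\ref{relation_eq}) gives $f^w(q)=0$. The polynomial $\lambda f^w$ depends only on the coordinates from $J'\cup I$. Its derivative at $q$ with respect to $y_j$, $j\in J'$, equals $\lambda G_j(z^0)=0$. Its derivatives with respect to the coordinates from $I$ vanish by the second equality in (\ref{relation_eq}). So $\sum_i\lambda_i\,df_i^w(q)=0$, which contradicts the non-degeneracy along $w$.
\end{proof}

\begin{lemma}[Completion lemma]\label{completion_lemma}
The matrix $G$ consists of the first $r$ rows of a $k\times k$ matrix $M$ over $\CC[z]$ which is a product of elementary matrices and constant invertible matrices.
\end{lemma}

\begin{proof}
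Put $R=\CC[z]$. By Lemma \ref{rank_lemma} and the Nullstellensatz the maximal minors of $G$ generate the unit ideal. So $G:R^k\to R^r$ is surjective. Its kernel is projective, hence free by Claim \ref{suslin_claim}. Therefore $G$ consists of the first $r$ rows of some $M\in GL_k(R)$. The determinant of $M$ is a non-zero constant. This proves the lemma for $k=1$ and, by Claim \ref{suslin_claim}, for $k\ge3$.

If $k=2$, then $\dim W_J\le1$ by (\ref{J_eq}). If $W_J=0$, then $G$ is constant and $M$ can be chosen constant. Otherwise the entries of $G$ are polynomials in a single non-constant monomial $u$. This monomial takes all complex values, so $G$ has rank $r$ for every value of $u$. By the same argument $M$ can be chosen in $GL_2(\CC[u])$, and the Euclidean algorithm gives the required factorization.
\end{proof}

\subsection{Proof of Theorem \ref{arbitrary_theorem}}

\textbf{(1)$\Rightarrow$(3).} By the Submersion lemma \ref{submersion_lemma} no tuple in $\cU$ has a critical point. By the Critical point lemma \ref{critical_lemma} we obtain $\delta(P)\ge r$.

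\medskip
\textbf{(3)$\Rightarrow$(4).} Take the matrix $M$ from the Completion lemma \ref{completion_lemma} and consider the map
$$(y,z)\longmapsto\big(M(z)\,y+(h(z),0),\ z\big).$$
Its first $r$ components are $f_1,\dots,f_r$. Each factor of $M$ defines a tame automorphism, and so does the shift of $y$ by $(h(z),0)$. Hence this map is a tame automorphism.

\medskip
\textbf{(4)$\Rightarrow$(2).} The Jacobian matrix of an automorphism is invertible everywhere.

\medskip
\textbf{(2)$\Rightarrow$(1).} For every $c\in\CC^r$ the tuple $f-c$ lies in $\cU^0$. By Claim \ref{family_claim} the map $f:\CC^n\to\CC^r$ is a locally trivial fibration. Its base and total space are contractible, so the fibre $X_f$ is contractible. \qed

\section{The Abhyankar--Sathaye problem in dimension 3}\label{dim3_section}

In this section we prove Theorem \ref{dim3_theorem}. Throughout, $f\in\CC[x,y,z]$ is irreducible and $X=X_f$ is isomorphic to $\CC^2$. In particular, $df$ does not vanish on $X$. A regular function $v$ on $X$ is a \emph{variable on $X$} if $\CC[X]=\CC[u,v]$ for some $u$. Claim \ref{RS_claim} has the following consequence.

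\begin{cor}\label{restriction_cor}
If one of the coordinates $x,y,z$ restricts to a variable on $X$, then $f$ is a variable.
\end{cor}

\subsection{Quasi-homogeneous planes}

The next lemma does not use non-degeneracy.

\begin{lemma}\label{homogeneous_lemma}
If $0\in X$ and $\dim N(f)\le2$, then one of the coordinates restricts to a variable on $X$.
\end{lemma}

\begin{proof}
The polynomial $f$ is homogeneous with respect to some non-zero integer weight vector $(w_x,w_y,w_z)$. Since $X$ is smooth at the origin, we may assume that $f$ contains the monomial $x$. By Claim \ref{gutwirth_claim} we have $\CC[X]=\CC[u,v]$ with homogeneous $u$ and $v$. A homogeneous function which does not vanish at the origin has weight $0$. So after subtracting constants we may assume that $u$ and $v$ lie in the maximal ideal $\mathfrak m$ of the origin.

Both $(y,z)$ and $(u,v)$ are homogeneous bases of $\mathfrak m/\mathfrak m^2$. Hence we may assume that $u$ has weight $w_y$ and $v$ has weight $w_z$. We are free to change the sign of the weight vector and to exchange $(y,u)$ with $(z,v)$. Normalize the sign so that $w_x\ge0$. If $w_x=0$, choose it so that $w_y$ or $w_z$ is negative. This leaves four cases.

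\begin{enumerate}
\item $w_yw_z>0$. Up to sign, the ring $\CC[u,v]$ is positively graded. By the graded Nakayama lemma it is generated by $y$ and $z$.

\item $w_y=w_z=0$. Then every function on $X$ has weight $0$, while $w_x\ne0$. So $x$ vanishes on $X$, and $\CC[X]=\CC[y,z]$.

\item $w_z<0\le w_y$. The function $v$ has negative weight and is a homogeneous polynomial in $x,y,z$. Each of its monomials contains $z$, so $z$ divides $v$ in $\CC[u,v]$. Since $z\in\mathfrak m$ is not a unit, $z$ is proportional to $v$.

\item $w_z=0<w_y$ and $w_x>0$. The subring of functions of weight $0$ equals both $\CC[z]$ and $\CC[v]$.
\end{enumerate}
In every case $z$ is a variable on $X$.
\end{proof}

\subsection{Planes containing an axis}

\begin{lemma}[Axis lemma]\label{axis_lemma}
Suppose that $f$ is non-degenerate, $\dim N(f)=3$, and $X$ contains a coordinate axis. Then one of the coordinates restricts to a variable on $X$.
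\end{lemma}

\begin{proof}
The surface $X$ is not a coordinate plane, so $\Gamma=X\cap\{xyz=0\}$ is a curve. The first Betti number of the complement of a curve in $\CC^2$ equals the number of its irreducible components. By Claim \ref{lefschetz_claim} the first Betti number of $X\setminus\Gamma=X\cap T$ equals $3$. So $\Gamma$ has exactly three components.

Let us show that some coordinate plane meets $X$, as a set, in exactly one axis. The surface $X$ is smooth at the origin, so it contains at most two axes. A component of $\Gamma$ which is not an axis lies in only one coordinate plane. Every coordinate plane meets $X$, since $0\in X$, and the intersection is a union of components of $\Gamma$.
\begin{itemize}
\item If $X$ contains one axis, then the two other components lie in at most two coordinate planes. A remaining plane meets $X$ in that axis.
\item If $X$ contains two axes, consider the two coordinate planes each of which contains exactly one of them. At least one of these planes does not contain the third component, so it meets $X$ in one axis.
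\end{itemize}

After renaming the coordinates, $X\cap\{x=0\}$ is an axis $L$. Let $\ell\in\CC[X]$ be an irreducible equation of $L$. By the Abhyankar--Moh--Suzuki theorem $\ell$ is a variable on $X$. The ring $\CC[X]$ is factorial and its units are constants, so after rescaling $\ell$ we have $x=\ell^k$ on $X$ for some $k\ge1$.

It remains to show that $k=1$. Put $\tilde f(\xi,y,z)=f(\xi^k,y,z)$. The map $(\xi,y,z)\mapsto(\xi^k,y,z)$ is an unramified covering of $T$, so $\tilde f$ is non-degenerate, and $\dim N(\tilde f)=3$. By Claim \ref{lefschetz_claim} the surface $X_{\tilde f}\cap T$ is connected. On the other hand, it is the covering $\{\xi^k=\ell^k\}$ of $X\cap T$, which is a disjoint union of $k$ copies of $X\cap T$. Hence $k=1$.
\end{proof}

\subsection{Proof of Theorem \ref{dim3_theorem}}

\begin{enumerate}
\item \textbf{The plane does not pass through the origin.}

In this case $N(f)$ contains the origin. Apply Notation \ref{U_sign} with $r=1$ and $P_1=N(f)$. Then $f\in\cU^0$. By Claim \ref{family_claim}, for all but finitely many $c\in\CC$ the polynomial $f-c$ lies in $\cU^0$, and the fibre $f^{-1}(c)$ is a smooth affine surface diffeomorphic to $X\cong\RR^4$. By Claim \ref{ramanujam_claim} these fibres are isomorphic to $\CC^2$. By Claim \ref{kaliman_claim} the polynomial $f$ is a variable.

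\item \textbf{The plane passes through the origin and contains no axis.}

The restriction of $f$ to each axis is a non-zero polynomial vanishing at the origin, so $f$ is convenient. By Claim \ref{constant_claim} it is non-degenerate at infinity. It satisfies the topological condition of Theorem \ref{arbitrary_theorem}, so it is a variable.

\item \textbf{The plane contains an axis.}

If $\dim N(f)\le2$, apply Lemma \ref{homogeneous_lemma}. If $\dim N(f)=3$, apply the Axis lemma \ref{axis_lemma}. In both cases a coordinate restricts to a variable on $X$, and $f$ is a variable by Corollary \ref{restriction_cor}. \qed
\end{enumerate}

\end{document}
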